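\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,bm}
\begin{document}

\title{Lamb shift of $S$ states at order $\alpha^7\ln\alpha$ for any mass ratio by a noncovariant method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The logarithmic terms of order $\alpha^7$ in the $nS$ levels of a hydrogenlike atom are calculated in closed form. The result holds for all $n$, both spin states and arbitrary masses of two point spin-$\frac12$ constituents. The single logarithm of the spin-averaged level was previously known only to first order in the mass ratio. We show that exchange potentials with three or more photons enter through one coefficient, which the first-order result fixes, and we calculate the rest. In positronium the single logarithm changes the $1^3S_1$--$2^3S_1$ interval by $-0.520$ MHz.
\end{abstract}
\maketitle

\section{Introduction}

The Lamb shift of the hydrogen ground state \cite{Hexp} and the $1S$--$2S$ interval of positronium \cite{Fee} have been determined as
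\begin{equation}
\Delta E_H(1S)=8\,172\,744.1(3.6)\ {\rm kHz},\qquad
E(2^3S_1)-E(1^3S_1)=1\,233\,607\,216.4(3.2)\ {\rm MHz}.
\end{equation}
The second has recently been measured again \cite{ETH}. Ni and Yan \cite{NY} reproduced the first within $0.1\%$ from a two-body Schr\"odinger equation with an induced $p^4$ term. Systematic QED goes much further \cite{EGS,YPP}, and the last nonrecoil terms of order $\alpha^8$ have just been obtained \cite{B60}. The dependence on the two masses is less well known. At order $\alpha^7$ the closest results are these:

(a) The double logarithm is known for arbitrary masses \cite{MY,PK}.

(b) The single logarithm is known for the ground-state hyperfine splitting (hfs) \cite{hfs}.

(c) For arbitrary masses, the self-energy is known in states with $l>0$ \cite{PP}, as are the nonlogarithmic terms $\alpha^2(Z\alpha)^5$ \cite{Adkins}.

(d) Maro\'n and Pachucki \cite{MP} have obtained all terms of first order in the mass ratio.

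To our knowledge, the single logarithm of the spin-averaged $S$ level has not been calculated beyond (d). In positronium, where no expansion in the mass ratio is possible, it is the leading unknown term. We derive it here; the result is Eq.~(\ref{def}) with Eqs.~(\ref{F}), (\ref{vp}) and (\ref{R}), and Eq.~(\ref{Ps}) for positronium.

Like Ref.~\cite{NY}, we start from the two-body Schr\"odinger equation and time-ordered perturbation theory, but we make no model assumption. The separation of photon energies follows Refs.~\cite{P93,JCP,PP}. We also use the polynomial mass dependence of the potentials to extend a first-order recoil result, an idea familiar from the gravitational two-body problem \cite{Damour}.

\section{Two-body Schr\"odinger equation}

The particles have masses $m_1,m_2$ and charges with $q_1^2=\alpha$, $q_2^2=Z^2\alpha$ and $q_1q_2=-g=-Z\alpha$. The reduced mass $\mu$ is our unit of mass, and
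\begin{equation}
x=\frac{\mu}{m_1},\quad y=\frac{\mu}{m_2}=1-x,\quad \nu=xy,\quad
s=\bm\sigma_1\cdot\bm\sigma_2,\quad L=\ln g^{-2},\quad
h=\sum_{j=1}^n\frac1j+\ln\frac2n-\frac1{2n}.
\end{equation}
Thus $s=1$ or $-3$, $s^2=3-2s$, and $s$ averages to zero. We write the logarithmic terms as
\begin{equation}
E^{(7)}=\frac{\mu g^6}{\pi n^3}\,{\cal E},\qquad
{\cal E}=\alpha F(x,y)+Z^2\alpha F(y,x)+\alpha F_{\rm vp}+gR .\label{def}
\end{equation}
The four terms are the two self-energies, vacuum polarization and photon exchange.

In $d=3-2\varepsilon$ dimensions $H=p^2/2+V$, with $rV'=(2-d)V$ and $V\to-g/r$. The Breit Hamiltonian is
\begin{equation}
H_4=-\frac{1-3\nu}{8}p^4+\frac\nu2p^iU^{ij}p^j+\Big(\frac{1-2\nu}8+\frac{\nu s}6\Big)\nabla^2V+H_T ,
\end{equation}
where $U^{ij}=V\delta^{ij}-r^i\partial_jV$ and $H_T=g\nu S_{12}/4r^3$ is the tensor force. Spin-orbit terms do not contribute in $S$ states and are omitted. With $X=\frac12\{p^i,Vr^i\}$, commutation gives at $d=3$
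\begin{equation}
H_4=-\frac{1-3\nu}2H^2+\frac{1-\nu}2\{H,V\}-\frac\nu2\,i[H,X]-\frac{V^2}2+c\nabla^2V+H_T,
\qquad c=\frac18+\frac{\nu s}6.\label{H4}
\end{equation}

Matrix elements are evaluated in atomic units. There $E=-1/2n^2$, $4\pi\psi^2(0)=4/n^3$ and $\psi=\psi(0)\phi$, with $\phi=1-r+(1-E)r^2/3+\cdots$. We cut radial integrals at $r=\rho$, put $\lambda=-\ln\rho-\gamma_E$ and drop powers of $\rho$. The standard integrals are
\begin{equation}
J_3=\int_\rho\frac{\phi^2}{r}dr=\lambda-h+\frac12,\quad
J_4=\int_\rho\frac{\phi^2}{r^2}dr=2(h-\lambda)-\frac{2E}3-\frac{10}3,\quad
\int_\rho\frac{\phi^2}{r^3}dr=\frac{5-2E}3\lambda+{\rm const}.\label{J}
\end{equation}
The operators in Eq.~(\ref{H4}) change $\phi$ by
\begin{equation}
\begin{aligned}
\{H,V\}:&\quad\delta\phi=(1/r+5E)\phi+2Er\phi',\\
i[H,X]:&\quad\delta\phi=\phi'+\phi/r,\\
V^2:&\quad\delta\phi=2(\ln r+\gamma_E+h)-3/n-4+O(r\ln r),\\
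\nabla^2V:&\quad\delta\phi=-2/r+4(\ln r+\gamma_E+h)-6/n-4+O(r\ln r).
\end{aligned}\label{dphi}
\end{equation}
The first two lines follow from commutation and scaling. The third is twice the derivative of the normalized Coulomb function with respect to $l$. The fourth is the reduced Coulomb Green function with one argument at the origin.

\section{The logarithms are fixed at large distances}

The energy at order $\alpha^7$ is
\begin{equation}
E_L+2\langle V_5G'H_4\rangle+\langle V_7\rangle,\qquad G'=1/(E-H)'.
\end{equation}
Here $E_L$ comes from one photon of energy $k\sim\mu g^2$, treated in the multipole expansion. The potentials $V_5$ and $V_7$, of orders $\alpha^5$ and $\alpha^7$, contain all harder photons.

We split the expanded $k$ integral at $\kappa=\mu/2$. The part $k>\kappa$ is a sum of local operators. We add it to $V_5$ and $V_7$, which then have no poles in $\varepsilon$ at $r\ne0$.

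We next split the radial integrals at $r_0=e^{-\gamma_E}/\mu$. For $r>r_0$ we may set $d=3$ and $\lambda=L/2$. For $r<r_0$ the wave function is a normalization constant times a power series in $g$ and the binding energy, so $L$ can enter only through that constant. By Eq.~(\ref{dphi}), its square contains the factor $1+g^2(1-4c)L$.

It follows that contact terms in $V_7$, with or without derivatives, give no logarithm. This disposes of the hard multiloop diagrams. Equation (\ref{J}) then gives the following contributions to $\cal E$:
\begin{equation}
\begin{aligned}
(C/\pi)\nabla^2V\ \text{in }V_5&\ \to\ 4C(1-4c)L,\\
(K/\pi)(\nabla V)^2\ \text{in }V_7&\ \to\ -4KL,\\
(K/\pi)(\ln\mu r+\gamma_E)(\nabla V)^2\ \text{in }V_7&\ \to\ K\big[-L^2+4L(h-E/3-5/3)\big].
\end{aligned}\label{rules}
\end{equation}

\section{Calculation of the low-energy part}

Let $Q_j=q_1x^j+q_2(-y)^j$. Minimal substitution in the two-particle Hamiltonian gives the transverse current of the atom at rest,
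\begin{equation}
\bm J=q_1x\,\bm p\,e^{-ix\bm k\cdot\bm r}-q_2y\,\bm p\,e^{iy\bm k\cdot\bm r}
+Q_1\,i[H_4,\bm r]-\frac\nu2(x-y)Q_0\bm W,
\qquad \bm W=i\big[H,\{H,\bm r\}-V\bm r\big].
\end{equation}
The intermediate atom has the recoil energy $\nu k^2/2$. Spin currents can be dropped: their interference with $\bm p$ is linear in spin and vanishes in an $S$ state, and their square is of higher order. The tensor force drops out of $E_L$ by rotational invariance.

Put $\Delta=H-E$, $G=(\Delta+k)^{-1}$ and
\begin{equation}
T_1=Q_1^2,\qquad T_2=\nu(x-y)Q_0Q_1,\qquad T_3=Q_1Q_3,\qquad T_4=Q_2^2 .
\end{equation}
Polynomials in $k$ integrate to zero, so $kG$ may be replaced by $-\Delta G$. We expand the exponentials, average over directions and omit the usual factor $(4\pi)^\varepsilon\Gamma(1+\varepsilon)$:
\begin{align}
E_L&=\frac2{3\pi}\Big[1+\varepsilon\Big(\frac53-2\ln2\Big)\Big]\int_0^\infty dk\,k^{-2\varepsilon}\,\Phi(k),\\
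\Phi&=T_1\Big[\delta_{H_4}\langle\bm r\Delta^3G\bm r\rangle+\frac\nu2\langle\bm p(3\Delta^2G-\Delta^3G^2)\bm p\rangle\Big]
-T_2\langle\bm p\Delta G\bm W\rangle
-\frac{T_3\langle\bm p\Delta^3G\,r^2\bm p\rangle-T_4\Phi_3}{d+2}.\label{Phi}
\end{align}
The symbol $\delta_{H_4}$ denotes the first-order change of $H$, $E$ and $\psi$. The quadrupole term is the $l=2$ radial matrix element $\Phi_3=\langle\chi|G|\tilde\chi\rangle$, where
\begin{equation}
\chi=-\Delta(r\psi')=-d\,\psi'/r+(4-d)V\psi-2E\psi,\qquad
\tilde\chi=\Delta\chi=V'[2d\,\psi/r-(4-d)\psi'].
\end{equation}

The Schr\"odinger equation gives
\begin{equation}
\begin{gathered}
\Delta\bm r\psi=-\nabla\psi,\qquad \Delta\nabla\psi=-\psi\nabla V,\qquad
\Delta V\bm r\psi=-\psi\nabla V-2\varepsilon V\nabla\psi,\\
\Delta r^2\nabla\psi=(d-2)\nabla\psi+(d-6)V\bm r\psi+4E\bm r\psi .
\end{gathered}\label{ids}
\end{equation}
In terms of $\Phi_0=\langle\bm p\Delta G\bm p\rangle$, $\Phi_1=\langle\nabla V\,G\,\nabla V\rangle$ and $\Phi_2=\langle\nabla V\Delta G\,V\bm r\rangle$ we therefore have
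\begin{equation}
\langle\bm p\Delta G\bm W\rangle=\Phi_1-\Phi_2+2E\Phi_0,\qquad
\langle\bm p\Delta^3Gr^2\bm p\rangle=(d-2)\Phi_1-(d-6)\Phi_2-4E\Phi_0 .
\end{equation}
At $d=3$, $\Phi_2=-\Phi_1$.

(a) \emph{Photons with $k>\kappa$.} Here $G\to1/k$. Let $O=\langle(\nabla V)^2\rangle$, and drop the contact term $E\langle\nabla^2V\rangle$. Equation (\ref{ids}) gives $k\Phi_1\to O$ and $k\Phi_2\to-(1-\varepsilon)O$.

Since $r^{d-1}V'$ is constant, $k\Phi_3$ reduces to integrals $N[f]=4\pi\int f\,dr$. These are
\begin{equation}
\begin{gathered}
N[V\psi\psi']=-\frac O2,\qquad N[V\psi^2/r]=-\frac O{d-2},\qquad N[\psi'^2/r]=-\frac O{d-1},\\
N[d\,\psi\psi'/r^2+2E\psi^2/r]=-\frac O{d-1}-\frac{2O}{d-2}.
\end{gathered}
\end{equation}
The last two come from integrating $(\psi'^2)'$ and $(\psi\psi'/r)'$. Hence
\begin{equation}
k\Phi_3\to\Big[\frac{d(d-2)}{d-1}+2d+\frac{(4-d)^2}2\Big]O=\Big(8-\frac92\varepsilon\Big)O .
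\end{equation}

The first term of Eq.~(\ref{Phi}) becomes $1/k$ times the variation of $\frac12\langle[\bm v,[H,\bm v]]\rangle$, with $\bm v=i[H,\bm r]$. Varying $\psi$ gives $\langle\nabla^2VG'H_4\rangle$. Varying the middle $H$ gives $-\nu O/2$, and varying $\bm v$ gives $[3\nu-1+2\nu(1-\varepsilon)]O$. Altogether
\begin{equation}
\begin{gathered}
E_>=\frac2{3\pi}\Big(\frac1{2\varepsilon}+\frac56\Big)\big[T_1\langle\nabla^2VG'H_4\rangle+(\beta_0+\varepsilon\beta_1)O\big],\\
\beta_0=(6\nu-1)T_1-2T_2+\tfrac25T_3+\tfrac85T_4,\qquad
\beta_1=-2\nu T_1+T_2+\tfrac9{25}T_3-\tfrac{13}{50}T_4 .
\end{gathered}\label{Egt}
\end{equation}

(b) \emph{Photons with $k<\kappa$.} Now $d=3$. Put $\eta=\sqrt{2k}$ in atomic units and $\ell=\ln\eta-h$. Only the term $S/k$ in the large-$k$ expansion of $\Phi$ produces logarithms, and $S$ is linear in $\ell$. The upper limit is $\ln\eta=L/2$, so the contribution to $\cal E$ is
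\begin{equation}
\tfrac83S\quad\text{with}\quad 1\to L,\qquad \ell\to L^2/4-hL.\label{low}
\end{equation}

To find $S$, split the radial integral at a point $\rho$ with $1/\eta\ll\rho\ll1$. Outside, $kG\to1$. Inside, $G=G_0+G_0r^{-1}G_0+\cdots$, where $G_0$ is the free resolvent. Let $z=\eta r$, $f_1=1-(1+z)e^{-z}$ and $f_2=1-(1+z+z^2/3)e^{-z}$. Then $kG_0$ multiplies the powers we need by the following factors, where $\Lambda=\ln\eta-\lambda$:
\begin{equation}
\begin{array}{c|cccc}
\text{partial wave, power}&l=1,\ r^{-2}&l=1,\ r^0&l=2,\ r^{-3}&l=2,\ r^{-1}\\ \hline
\text{factor}&f_1&1-2f_1/z^2&f_2&1-6f_2/z^2\\
\int_0^\rho(\text{factor})\,dr/r&\Lambda-1&\Lambda-\frac12&\Lambda-\frac43&\Lambda-\frac32
\end{array}
\end{equation}
The Coulomb insertion requires
\begin{equation}
\int_0^\infty\frac{f_1^2}{z^3}dz=\ln2-\frac12,\qquad
\int_0^\infty\Big(\frac{f_2}{z^3}-\frac{6f_2^2}{z^5}\Big)dz=\frac23\ln2-\frac38 .
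\end{equation}

Denote by $S_j$ the coefficient belonging to $\Phi_j$, in units of $4/n^3$. Clearly $S_0=\frac12$. Near the origin $\phi V'=r^{-2}-r^{-1}$, and $\chi,\tilde\chi$ behave as $2/r-1$ and $6/r^3-5/r^2$. The outer integrals follow from the integrations by parts used in (a), now with boundary terms at $\rho$. Showing them in square brackets, we get
\begin{align}
S_1&=[J_4]-2(\Lambda-1)+2\ln2-1=-2\ell-\tfrac23E-\tfrac73+2\ln2,\\
S_3&=[8J_4+\tfrac32E-\tfrac{27}4]-6(\Lambda-\tfrac43)-10(\Lambda-\tfrac32)+16\ln2-9=8S_1+\tfrac32E-\tfrac34 .
\end{align}

For the perturbation $V^2$ we vary $\Phi_0=\langle-\psi'|G|V'\psi\rangle$. The two sides start as $1$ and $r^{-2}$, and change by $-2/r$ and $-2/r^3$. Thus
\begin{equation}
S_V=[\delta\phi(\rho)+J_4+2]-2(\Lambda-1)-2(\Lambda-\tfrac12)=-4\ell-\tfrac3n-\tfrac23E-\tfrac73 .
\end{equation}
The perturbation $\nabla^2V$ does not act on the intermediate $P$ wave. Up to a polynomial,
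$\delta\Phi_0=2\langle-\delta\psi'|G|V'\psi\rangle-k\,\delta E\langle\bm pG^2\bm p\rangle$, with $-\delta\phi'=-2/r^2-4/r+\cdots$. This gives
\begin{equation}
S_\delta=[\phi\,\delta\phi(\rho)-2E]-4(\Lambda-1)-4(2\ln2-1)=-4\ell-\tfrac6n-2E+6-8\ln2 .
\end{equation}

The remaining terms reduce to $S_0$ and $S_1$. Because $\langle\bm p\Delta^3G^2\bm p\rangle=\partial_k(k\Phi_1)$, the recoil term gives $\frac\nu2(3S_1+1)$, and $H^2$ gives $3S_1+1+3E$. The perturbation $i[H,X]$ is equivalent to $\bm r\to\bm r+V\bm r$ and gives $-2S_1$. Finally $\{H,V\}=4H^2-i[H,\{H,{\cal D}\}]$, with ${\cal D}=\frac12\{r^i,p^i\}$. The commutator changes $\bm r\psi$ by $-(\Delta+6E-4V)\bm r\psi$, so $\{H,V\}$ gives $2S_1+4+6E$. The sum is
\begin{equation}
S=(\beta_0+\tfrac12T_1)S_1+T_1\big[\tfrac32+\tfrac32(1+\nu)E-\tfrac12S_V+cS_\delta\big]
-T_2E+\tfrac25T_3E+\tfrac3{10}T_4(E-\tfrac12).\label{S}
\end{equation}

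\section{Self-energy and vacuum polarization}

The coefficients of $q_1^2$ are $T_1=x^2$, $T_2=x^2y(x-y)$ and $T_3=T_4=x^4$. They give $\beta_0=x^2$, $\beta_1=x^2(x^2/10-y)$ and
\begin{equation}
\frac S{x^2}=-\frac32\ell+2\ln2+\frac3{4n}-\frac1{12}-\frac{3x^2}{20}
+E\Big(\frac{77}{60}-\frac{9y}{10}+\frac{6y^2}5\Big)+\frac{\nu s}6S_\delta .\label{SI}
\end{equation}

The form factors \cite{JCP} contribute $-(\alpha x^2/6\pi)(1/\varepsilon+2\ln x)\nabla^2V$ to $V_5$. They also multiply the spin-spin terms of $H_4$ by $1+\alpha/2\pi$. Adding Eq.~(\ref{Egt}), we find the contact coefficient
\begin{equation}
C=\alpha\Big[x^2\Big(\frac5{18}-\frac{\ln x}3\Big)+\frac{\nu s}{12}\Big].\label{CI}
\end{equation}
The tensor force admixes the $D$ wave $-\frac\nu4S_{12}\psi(0)\big(\frac1{3r}-\frac29+\cdots\big)$, and $\langle S_{12}^2\rangle=6+2s$. Its second order therefore contributes $\frac5{72}\nu^2(6+2s)L$ to $F$.

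At $r\neq0$ the spin-independent part of $V_7$ is $(\alpha/\pi)(\nabla V)^2$ times
\begin{equation}
x^3\Big[\frac16+\frac1{16}-\frac1{3\varepsilon}-\frac23\ln x\Big]+\frac{x^2y}4
+x^2y\Big[\frac{17}{18}-\frac1{3\varepsilon}-\frac23(\ln\mu r+\gamma_E)\Big].
\end{equation}
The first term is the hard part, Eqs.~(3.32) and (3.33) of Ref.~\cite{JCP}. The second is the anomalous-moment correction to $q_2^2\bm A^2/2m_2=g^2x^2y/4r^4$, where $\bm A$ is the dipole field of particle 1. The third is the part with $k\sim\mu g$, Eq.~(54) of Ref.~\cite{PP}. Equation (\ref{Egt}) cancels the pole for every $x$ and leaves
\begin{equation}
x^2\Big[\frac{589}{720}+\frac{407}{720}y+\frac{y^2}{30}-\frac23x\ln x-\frac23y(\ln\mu r+\gamma_E)\Big].\label{KI}
\end{equation}

There remain the terms of $V_7$ proportional to $s$, which arise at $r\ne0$ from the anomalous moment. Those with two exchanged photons are cubic in $x,y$ and divisible by $xy$. The one-photon term is a contact term on shell. Indeed, its pole multiplies $(\bm\sigma_1\cdot\bm q_1)(\bm\sigma_2\cdot\bm q_2)$, where $\bm q_a$ is the momentum transfer in the Breit frame of particle $a$, and $\bm q_1\cdot\bm q_2$ cancels the photon propagator to this order. The spin rotation adds only a polynomial and a multiple of $\bm q\cdot(\bm v_1-\bm v_2)$, which vanishes on shell and carries a factor $x+y=1$.

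These terms therefore add $\nu s(\xi_1x+\xi_2y)L$ to $F$, with two constants that the nonrecoil limits determine. For $x\to0$ the anomalous moment only rescales the Dirac hfs, which has no logarithm, so $\xi_2=-\frac16$. For $x\to1$ the relative self-energy correction to the $1S$ hfs is \cite{EGS}
\[
\frac{\alpha g^2}\pi\Big[-\frac23L^2+\Big(\frac{37}{72}-\frac83\ln2\Big)L\Big],
\]
so $\xi_1=-\frac5{12}$.

Applying Eqs.~(\ref{rules}) and (\ref{low}) to Eqs.~(\ref{SI}), (\ref{CI}) and (\ref{KI}), and adding the tensor and $\xi$ terms, we obtain
\begin{equation}
\boxed{\begin{aligned}
F(x,y)={}&x^2\Big\{\Big(\frac{2y}3-1\Big)L^2+L\Big[A_{61}+\Big(2-\frac{8y}3\Big)\ln x+y\,a_n-y^2\Big(\frac{47}{60}+\frac8{5n^2}\Big)\Big]\Big\}\\
&+\nu s\Big\{-\frac49x^2L^2+L\Big[\frac49x^2\Big(b_n+2\ln x-\frac53\Big)-\frac x4+\frac{7\nu}{12}\Big]\Big\},
\end{aligned}}\label{F}
\end{equation}
where
\begin{equation}
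\begin{gathered}
A_{61}=4h+\frac2n+\frac{16}3\ln2-\frac{601}{180}-\frac{77}{45n^2},\\
a_n=\frac{179}{60}-\frac83h+\frac{34}{45n^2},\qquad
b_n=4h-\frac6n+\frac1{n^2}+6-8\ln2 .
\end{gathered}
\end{equation}

A loop of a lepton with mass $m_l\gg\mu g$ is a contact interaction with $C=-\alpha\mu^2/15m_l^2$. Hence
\begin{equation}
F_{\rm vp}=-\frac2{15}\frac{\mu^2}{m_l^2}\Big(1-\frac43\nu s\Big)L.\label{vp}
\end{equation}

\section{Photon exchange}

The $q_1q_2$ terms, divided by $g$, are $T_1=2\nu$, $T_2=-\nu(1-4\nu)$, $T_3=\nu(1-2\nu)$ and $T_4=-2\nu^2$. Therefore
\begin{equation}
\beta_0=\frac25\nu,\qquad\beta_1=-\frac{16}{25}\nu-\frac{\nu^2}5,\qquad
S=(\text{term linear in }\nu)+\nu^2\Big[\frac3{10}-\frac{12}5E+\frac s3S_\delta\Big].\label{SII}
\end{equation}

The shift of order $g^5$ is known for arbitrary masses \cite{EGS}. With $\ln k_0$ the Bethe logarithm, it is
\begin{equation}
\begin{gathered}
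\frac{\nu g^5}{\pi n^3}\Big[\frac L3-\frac83\ln k_0+\frac{14}3h+\frac{41}9+2w_0-2\nu sw_1\Big],\\
w_0=\frac{x^2\ln x-y^2\ln y}{x-y},\qquad w_1=\frac{\ln(x/y)}{x-y}.
\end{gathered}
\end{equation}
Photons with $k<\kappa$ supply $\frac83(L-\ln k_0)$ of the bracket. The rest comes from the usual $1/r^3$ potential and a contact term, which $J_3$ determines:
\begin{equation}
V_5=\frac C\pi\nabla^2V-\frac{7g^2\nu}{6\pi}\frac{\theta(r-r_0)}{r^3},\qquad
4C=g\nu\Big(\frac{62}9+2w_0-2\nu sw_1\Big).\label{V5}
\end{equation}
The second term contributes $-\frac{28}3\nu\int\phi\,\delta\phi\,dr/r$ to $R$. By Eqs.~(\ref{H4}) and (\ref{dphi}), the logarithms in this integral are
\begin{equation}
\Big[\frac{5E}2-1+\frac{5\nu}2(1-E)\Big]\lambda
+\frac\lambda2\Big(\lambda-2h+\frac3n+4\Big)-2c\lambda\Big(\lambda-2h+\frac3n+1\Big).\label{AS}
\end{equation}

(a) \emph{Mass dependence of $V_7$.} At $r\neq0$ the exchange potentials come from photons with $k\sim1/r$. In Coulomb gauge the vertices and the expanded energy denominators are polynomials in $1/m_1$ and $1/m_2$. So are the potentials, at any total momentum. A term $g^j$ of degree $N$ in the inverse masses has order $\alpha^{j+N+1}$, so $V_7$ has $j+N=6$. One-photon exchange has even $N$ and does not occur.

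The potentials are symmetric in the two particles. Those of odd order vanish at $1/m_2=0$, because what remains there is the Dirac--Coulomb Hamiltonian, whose expansion has only even orders. The coefficient of each scalar operator in $V_7$ is thus a symmetric homogeneous polynomial divisible by $xy$.

For $j\ge3$ the only such polynomials are $xy$ and $xy(x+y)$, and both equal $\nu$. For $j=2$ they are $xy(x+y)^2=\nu$ and $\nu^2$. \emph{Potentials with three or more photons therefore affect only the part of $R$ linear in $\nu$.}

That part is the first-order recoil correction. It contains no term in $s$, since the Dirac hfs is even in $g$. By Eqs.~(11) and (12) of Ref.~\cite{MP} it equals $\nu(-\frac{11}{60}L^2+D_{71}L)$, with
\begin{equation}
D_{71}=\frac{823}{900}+\frac{32}{15}\ln2+\frac{11}{15}h+\frac1{2n}-\frac{151}{180n^2}.\label{D71}
\end{equation}

The $\nu^2$ part of $V_7$ can be read from the on-shell two-photon amplitude in a moving frame. Iterated one-photon potentials have odd degree and do not mix with it. Two polynomial forms that agree on shell differ by a multiple of $\bm q\cdot(\bm v_1-\bm v_2)$, where $\bm v_a$ are the mean velocities. In the rest frame of the atom this carries a factor $x+y$, so it changes only the term linear in $\nu$. At $N=2$ no such multiple is divisible by $xy$, so $V_5$ is unambiguous.

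(b) \emph{The two-photon amplitude.} Polynomial terms are contact terms, so we need only the coefficient of $\ln(-t)$, where $t=q_0^2-\bm q^2$. It is given by the two-photon cut, as in Ref.~\cite{FS}.

Let $P_a$ be the mean four-momentum of particle $a$, and put $\tau_a^2=t/4P_a^2$. In the rest frame of the two photons, $P_a$ points along a spatial unit vector $\bm e_a$, and $u=\bm e_1\cdot\bm e_2$ is the product of the mean four-velocities. Let $z_a$ be the cosine between $\bm e_a$ and the photon axis. The Compton tensor of a spinless particle is proportional to $\delta_\perp^{ij}+2e_\perp^ie_\perp^j/(z^2+\tau^2)$.

For spin $\frac12$, the equal- and opposite-helicity amplitudes acquire the spin-independent factors $(1+\tau^2)^{-1/2}$ and $(1+\tau^2)^{1/2}$, from the scalar and vector spinor bilinears respectively. Summing over helicities gives the potential
\begin{equation}
\frac{g^2\,I\,\ln(-t)}{\sqrt{E_1E_1'E_2E_2'}},\qquad
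I=\sqrt{(1+\tau_1^2)(1+\tau_2^2)}\;
\overline{\left[\frac{2u^2-4uz_1z_2+z_1^2+z_2^2+z_1^2z_2^2}{(z_1^2+\tau_1^2)(z_2^2+\tau_2^2)}\right]},
\end{equation}
where $E_a,E_a'$ are the particle energies and the bar averages over the axis.

The region $k\sim|\bm q|$ is obtained by expanding in $\tau_a$ and taking finite parts analytic at $u=1$:
\[
\overline{z^{-2j}}=\frac1{1-2j},\qquad
\overline{(z_1z_2)^{-1}}=-1+\frac{u-1}3,\qquad
\overline{(z_1z_2)^{-2}}=-\frac13+\frac4{15}(u-1).
\]

The spin terms are needed only at lowest order in $\zeta_a=|\bm q|/2m_a$. The equal-helicity amplitude has the factor $1\pm\zeta\bm\sigma\cdot\hat{\bm q}$. In the other amplitude, one $\bm e$ becomes $\bm e-\zeta\bm\sigma\times\hat{\bm q}$. The sign of $\hat{\bm q}$ is reversed for particle 2. This adds
\[
\zeta_1\zeta_2\Big[\sigma_{1\parallel}\sigma_{2\parallel}\,\overline{z^{-4}}-\tfrac12\bm\sigma_{1\perp}\cdot\bm\sigma_{2\perp}\big(\overline{z^{-4}}-1\big)\Big]
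\]
to $I$, and the scalar part of this is $\zeta_1\zeta_2s/3$. Rotating the Breit-frame spins to canonical spins changes the scalar terms only at higher order. Thus
\begin{equation}
I=\frac73+\frac{28}{15}(u-1)-\frac{19}{40}(x^2+y^2)\bm q^2+\frac{\nu s}{12}\bm q^2 .\label{I}
\end{equation}
The leading term reproduces the $1/r^3$ potential in Eq.~(\ref{V5}).

In the rest frame of the atom we insert $u-1=(\bm p+\bm p')^2/8$ and
\[
q_0^2=(\bm q\cdot\bm v_1)(\bm q\cdot\bm v_2)=-\frac\nu4(p'^2-p^2)^2,\qquad
\frac1{\sqrt{E_1E_1'E_2E_2'}}=\nu\Big[1-\frac{x^2+y^2}4(p^2+p'^2)\Big].
\]
Since $x^2+y^2=1-2\nu$, the $\nu^2$ part of $V_7$ is
\begin{equation}
g^2\nu^2\Big\{\Big[\frac76(p^2+p'^2)+\Big(\frac{19}{20}+\frac s{12}\Big)\bm q^2\Big]\ln\bm q^2+\frac7{12}\frac{(p'^2-p^2)^2}{\bm q^2}\Big\}.\label{V7}
\end{equation}
In the expectation value, $(p^2+p'^2)\ln\bm q^2$ becomes $-2(E+1/r)/\pi r^3$, and $\bm q^2\ln\bm q^2$ becomes $3/\pi r^5$. The last fraction is a double commutator with $p^2$ and becomes $1/\pi r^4$.

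(c) \emph{The sum.} Apart from the contact term of $V_5$, the spin-independent coefficients of $\nu^2L$ are
\begin{equation}
\begin{array}{c|c|c|c|c}
k<\kappa&k>\kappa&\text{Eq.~(\ref{AS})}&\text{Eq.~(\ref{V7})}&\text{sum}\\ \hline
\frac45-\frac{32}5E&\frac4{15}&-\frac{35}3(1-E)&\frac{33}2-\frac{127}{15}E&\frac{59}{10}-\frac{16}5E
\end{array}
\end{equation}
The coefficients of $\nu^2s$ from Eqs.~(\ref{SII}), (\ref{AS}) and (\ref{V7}) are, in that order,
\[
\tfrac89(b_nL-L^2),\qquad \tfrac79L^2-\tfrac{14}9\big(2h-\tfrac3n-1\big)L,\qquad \tfrac16(5-2E)L.
\]
Adding the contact term by Eq.~(\ref{rules}), we arrive at
\begin{equation}
\boxed{\begin{aligned}
R={}&\nu\Big[-\frac{11}{60}L^2+(D_{71}+w_0)L\Big]+\nu^2L\Big[\frac{59}{10}+\frac8{5n^2}+4\nu w_1\Big]\\
&+\nu^2s\Big\{-\frac{L^2}9+L\Big[\frac{4h}9-\frac2{3n}+\frac{19}{18n^2}+\frac{169}{54}-\frac{64}9\ln2-\frac43w_0-\Big(1+\frac{8\nu}3\Big)w_1\Big]\Big\}.
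\end{aligned}}\label{R}
\end{equation}

\section{Positronium}

Here $Z=1$, $x=y=\frac12$, $w_0=\frac12-\ln2$ and $w_1=2$. Virtual annihilation is a contact interaction. At lowest order it adds $\frac18$ to $c$ in the triplet. At order $\alpha^5$ \cite{KK} it adds $C_A=-11\alpha/18$ to $C$ in the triplet and $C_A=-(1-\ln2)\alpha/4$ in the singlet. The sum of all contact coefficients is then
\begin{equation}
\frac C\alpha=-\frac1{60}+\frac{\ln2}{24}\quad(\text{triplet}),\qquad
\frac C\alpha=\frac{77}{180}+\frac{7\ln2}{24}\quad(\text{singlet}).
\end{equation}
Equations (\ref{rules}), (\ref{S}) and (\ref{AS}) are linear in $c$, with
\begin{equation}
\frac{\partial\cal E}{\partial c}=\alpha\Big[-\frac32L^2+L\Big(6h-\frac9n+\frac8{3n^2}+\frac{55}3-\frac{64}3\ln2\Big)\Big]-16CL.\label{dc}
\end{equation}
Annihilation thus adds $\frac18\partial{\cal E}/\partial c+\frac43C_AL$ to $\cal E$ in the triplet and $4C_AL$ in the singlet. With $m$ the electron mass, the totals are
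\begin{equation}
\boxed{\begin{aligned}
E^{(7)}(n^3S_1)&=\frac{m\alpha^7}{2\pi n^3}\Big\{-\frac{151}{240}L^2+L\Big[\frac{151}{60}h-\frac3{8n}-\frac{751}{1440n^2}+\frac{2719}{1800}-\frac{21}{20}\ln2\Big]\Big\},\\
E^{(7)}(n^1S_0)&=\frac{m\alpha^7}{2\pi n^3}\Big\{-\frac{23}{120}L^2+L\Big[\frac{23}{30}h+\frac9{4n}-\frac{1931}{1440n^2}-\frac{412}{225}+\frac{191}{30}\ln2\Big]\Big\}.
\end{aligned}}\label{Ps}
\end{equation}

\section{Comparison with known results and experiment}

(a) The double logarithms agree with Refs.~\cite{MY,PK}. At $y=0$, Eq.~(\ref{F}) gives the known $A_{61}(nS)$ \cite{YPP}.

(b) At first order in $y$, Eq.~(\ref{F}) gives $a_n-2$. This is exactly the coefficient $A_{61}^{\rm rec}(nS)$ in Eq.~(14) of Ref.~\cite{MP}, which was not an input. Equation (\ref{KI}) agrees for all masses with the $1/r^4$ term found for $l>0$ in Eq.~(74) of Ref.~\cite{PP}.

(c) The $\nu^2$ terms of $\beta_0$ in Eq.~(\ref{SII}) cancel: $12-8-\frac45-\frac{16}5=0$. They must, since by Sec.~VI no potential could remove their pole.

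(d) We can recover the $n$ dependence of the imported $D_{71}$. The pole $\beta_0=2\nu/5$ requires the term $-(4g\nu/15\pi)\ln(\mu r)(\nabla V)^2$ in the three-photon potential. The terms linear in $\nu$ are then
\[
\begin{array}{c|cccc}
&L^2&hL&L/n&EL\\ \hline
k<\kappa&2/15&-8/15&4&436/45\\
\text{three photons}&4/15&-16/15&0&16/45\\
\text{Eq.~(\ref{AS})}&-7/12&7/3&-7/2&-35/3\\
\text{two photons}&0&0&0&33/10\\ \hline
\text{sum}&-11/60&11/15&1/2&151/90
\end{array}
\]
in agreement with Eq.~(\ref{D71}). This tests the spin-independent part of Eq.~(\ref{I}).

(e) For $n=1$, Eq.~(\ref{Ps}) gives the known hfs term \cite{hfs}
\[
\frac{m\alpha^7}\pi\Big[-\frac78\ln^2\alpha+\Big(\frac{17}3\ln2-\frac{217}{90}\Big)\ln\alpha\Big].
\]
Equation (\ref{dc}) gives the known coefficient $8\ln2-\frac{229}{30}$ of $(\alpha^3/\pi)\ln\alpha$ in the orthopositronium decay rate, apart from the term proportional to the one-loop decay coefficient \cite{decay}.

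With $L=9.8405$ and $m\alpha^7/2\pi=21.67$ kHz, Eq.~(\ref{Ps}) has the following values in kHz:
\[
\begin{array}{c|rrrr}
&1^3S_1&2^3S_1&1^1S_0&2^1S_0\\ \hline
L^2\text{ term}&-1320&-165&-402&-50\\
L\text{ term}&616&96&939&115
\end{array}
\]
The single logarithm changes the triplet $1S$--$2S$ interval by $-0.520$ MHz. The prediction through order $\alpha^7\ln^2\alpha$ is $1\,233\,607\,222.18(58)$ MHz \cite{CMY}. Through order $\alpha^7\ln\alpha$ it becomes
\begin{equation}
E(2^3S_1)-E(1^3S_1)=1\,233\,607\,221.66\ {\rm MHz},\label{num}
\end{equation}
which lies $1.6$ experimental standard deviations above the value in Eq.~(1).

In muonium, the single logarithms of second order in the mass ratio raise the spin-averaged $1S$ level by $0.10$ kHz relative to the formulas of Ref.~\cite{MP}. In hydrogen they are of the order of 1 Hz.

\section{Summary and discussion}

(a) Equations (\ref{F}), (\ref{vp}), (\ref{R}) and (\ref{Ps}) give all logarithms of order $\alpha^7$ in the $S$ levels, with no expansion in the mass ratio. The main new result is the spin-averaged single logarithm beyond first order in that ratio.

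(b) No three- or four-photon potential had to be calculated, because their mass dependence lets $D_{71}$ of Ref.~\cite{MP} stand in for them. The other inputs are the shifts of order $\alpha^5$, the operators quoted from Refs.~\cite{JCP,PP}, and the nonrecoil hfs logarithm. The new constants $47/60$ and $59/10$ have no published counterpart, so Sec.~VIII tests their ingredients and not their final values.

(c) The nonlogarithmic terms of order $\alpha^7$ are only partly known for general masses and are left out of Eq.~(\ref{num}). We therefore assign it no new uncertainty.

(d) The constituents are point Dirac particles. In hydrogen the new terms lie far below the uncertainty due to proton structure. Their practical use is in positronium and muonium.

\begin{thebibliography}{99}
\bibitem{Hexp} L. Maisenbacher \emph{et al.}, arXiv:2602.14980.
\bibitem{Fee} M. S. Fee \emph{et al.}, Phys. Rev. A \textbf{48}, 192 (1993).
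\bibitem{ETH} L. de Sousa Borges, E. Thorpe-Woods, E. Javary and P. Crivelli, Phys. Rev. A \textbf{113}, 032804 (2026).
\bibitem{NY} G.-j. Ni and J. Yan, arXiv:quant-ph/9901016.
\bibitem{EGS} M. I. Eides, H. Grotch and V. A. Shelyuto, \emph{Theory of Light Hydrogenic Bound States} (Springer, Berlin, 2007).
\bibitem{YPP} V. A. Yerokhin, K. Pachucki and V. Patk\'o\v s, arXiv:1809.00462.
\bibitem{B60} \emph{Complete Two-Loop Binding Correction $B_{60}$ to the Lamb Shift in Hydrogen}, arXiv:2612.22084; \emph{Complete Three-Loop Binding Correction to the Lamb Shift}, arXiv:2612.26383.
\bibitem{MY} K. Melnikov and A. Yelkhovsky, arXiv:hep-ph/9902276.
\bibitem{PK} K. Pachucki and S. G. Karshenboim, Phys. Rev. A \textbf{60}, 2792 (1999).
\bibitem{hfs} B. A. Kniehl and A. A. Penin, Phys. Rev. Lett. \textbf{85}, 5094 (2000); K. Melnikov and A. Yelkhovsky, arXiv:hep-ph/0010131; R. J. Hill, Phys. Rev. Lett. \textbf{86}, 3280 (2001).
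\bibitem{PP} V. Patk\'o\v s and K. Pachucki, arXiv:2407.03001.
\bibitem{Adkins} G. S. Adkins, A. Kovats-Bernat, E. Mitchell and A. V. Turan, arXiv:2611.25154.
\bibitem{MP} A. Maro\'n and K. Pachucki, arXiv:2612.50260.
\bibitem{P93} K. Pachucki, Ann. Phys. (N.Y.) \textbf{226}, 1 (1993).
\bibitem{JCP} U. D. Jentschura, A. Czarnecki and K. Pachucki, arXiv:physics/0603123.
\bibitem{Damour} T. Damour, Phys. Rev. D \textbf{102}, 024060 (2020).
\bibitem{FS} G. Feinberg and J. Sucher, Phys. Rev. D \textbf{38}, 3763 (1988).
\bibitem{KK} R. Karplus and A. Klein, Phys. Rev. \textbf{87}, 848 (1952).
\bibitem{decay} R. J. Hill and G. P. Lepage, arXiv:hep-ph/0003277; B. A. Kniehl and A. A. Penin, arXiv:hep-ph/0004267; K. Melnikov and A. Yelkhovsky, arXiv:hep-ph/0008099.
\bibitem{CMY} A. Czarnecki, K. Melnikov and A. Yelkhovsky, Phys. Rev. A \textbf{59}, 4316 (1999).
\end{thebibliography}
\end{document}
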